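\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Almost Auerbach bases which are not strong]{A short construction of almost Auerbach bases which are not strong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eps_n\ge 0$ and $\sum_n\eps_n=\infty$. We give a short proof of the theorem that $\ell^2$ has a $(1+\eps_n)$-bounded Markushevich basis which is not strong. The basis is obtained by adding to orthonormal vectors small perturbations orthogonal to all of them. Biorthogonality and the norm bound are then automatic, and the failure of strongness is one telescoping sum. The same device proves in a few lines Tselishchev's finite-dimensional theorem on systems with a large basis constant in every order.
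\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}
Let $X$ be a separable Banach space, real or complex. Vectors $x_n\in X$ and functionals $x_n^*\in X^*$ form a \emph{biorthogonal system} if $x_n^*(x_m)=\delta_{nm}$. We call $\{x_n\}$ a \emph{Markushevich basis} (\emph{M-basis}) if, in addition, its linear span is dense in $X$ and the functionals are \emph{total}, that is, only the zero vector is annihilated by all of them. The \emph{basis constant} of the ordered system $(x_n)$ is the supremum of the norms of the partial sum operators $x\mapsto\sum_{n\le t}x_n^*(x)x_n$. It is finite exactly when the M-basis is a \emph{Schauder basis}.

Given numbers $\eps_n\ge0$, an M-basis is \emph{$(1+\eps_n)$-bounded} if $\|x_n\|\cdot\|x_n^*\|\le1+\eps_n$ for all $n$. The case $\eps_n\equiv 0$ is that of \emph{Auerbach bases}. Following the work of Ovsepian and Pe\l czy\'nski \cite{OP75,Pel76}, Vershynin \cite{Ver99} found such M-bases in every separable Banach space under the condition $\sum\eps_n^2=\infty$.

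An M-basis is \emph{strong}, or \emph{hereditarily complete}, if every $x\in X$ belongs to $\overline{\spn}\{x_n^*(x)x_n\}_{n\ge1}$. A system which becomes a Schauder basis in some order has this property. Early examples of M-bases without it appear in \cite{Mar70,DN76,DNS77}.

\subsection{The results}
In a Hilbert space, convergence of $\sum\eps_n$ forces a normalized $(1+\eps_n)$-bounded M-basis to be a Riesz basis, and hence to be strong \cite{RWZ24}. The main theorem of Tselishchev's paper \cite{Tse24} shows that no weaker condition suffices.

\begin{theorem}\label{main}
Let $\eps_n\ge0$ and $\sum_{n=1}^\infty\eps_n=\infty$. Then $\ell^2$ has a $(1+\eps_n)$-bounded M-basis which is not strong.
\end{theorem}

The same paper contains a finite-dimensional counterpart.

\begin{theorem}\label{finite}
Let $\eps_n\ge0$, $\sum_{n=1}^\infty\eps_n=\infty$ and $C>0$. Then for some $N$ an $N$-dimensional Hilbert space has a biorthogonal system $\{(x_n,x_n^*)\}_{n=1}^N$ with $\|x_n\|\cdot\|x_n^*\|\le1+\eps_n$, such that every ordering of $x_1,\dots,x_N$ has basis constant at least $C$.
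\end{theorem}

Two corollaries are drawn from Theorem~\ref{finite} in \cite{Tse24}. Each provides a $(1+\eps_n)$-bounded M-basis which is a Schauder basis in no order: a strong one in $\ell^2$ when $\sum\eps_n=\infty$, and one in any infinite-dimensional separable Banach space when $\sum\eps_n^2=\infty$. These deductions use only the statement of Theorem~\ref{finite}, and we leave them as they are.

The aim of this note is to give simpler proofs of both theorems. They rely on no earlier result. In \cite{Tse24} the sequence $(\eps_n)$ is first made positive and monotone, an auxiliary sequence is defined from it by a nonlinear recursion, and its even and odd parts are shown to have divergent sums. Then two systems are written down, and their biorthogonality, completeness and norms are checked. Theorem~\ref{finite} requires a further coordinatewise estimate, in two cases, of the partial sums of a specially designed vector.

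Here we take $x_n=e_n+\sqrt{\eps_n}\,v_n$, where the $e_n$ are orthonormal and the $v_n$ are orthogonal to all of them, and we work in the closed span of the $x_n$. There is no recursion, no completeness to prove and no second system to construct. Both theorems come from the observation that if $v_n=v$ on a set of indices where $\sum\eps_n$ is large, then $v$ is close to the span of the corresponding $x_n$.

Several ingredients have precedents. Spreading one vector over a long block of indices is the idea of \cite{OP75,Pel76,Ver99}, the system $e_n+v$ is a textbook example of a non-basis, and our telescoping chain is akin to the band-diagonal example of Larson and Wogen \cite{LW90}. The passage to the span of the $x_n$, and the cutting of a permutation into two parts of comparable weight, both occur in the proof of Theorem~\ref{finite} in \cite{Tse24}. We also point out the closely related work of Dovbysh, Nikol'skii and Sudakov \cite{DNS77}. From a general description of the pairs of subspaces spanned by bounded biorthogonal systems, they obtain non-strong M-bases lying, together with their biorthogonal systems, within distances $d_n>0$ of an orthonormal basis whenever $\sum d_n^2=\infty$. This also yields Theorem~\ref{main} for positive $\eps_n$, because $\|x_n\|\cdot\|x_n^*\|\le1+\frac12\|x_n-x_n^*\|^2$ in a Hilbert space.

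\section{Proof of Theorem 1}

Fix a Hilbert space with an orthonormal basis $\{e_n\}_{n\ge1}\cup\{f_k\}_{k\ge0}$. For a finite set of indices $I$ put $\sigma(I)=\sum_{n\in I}\eps_n$. If $\sigma(I)>0$ and $x_n=e_n+\sqrt{\eps_n}\,v$ for all $n\in I$, with one and the same vector $v$, then
\begin{equation}\label{average}
x_I:=\frac1{\sigma(I)}\sum_{n\in I}\sqrt{\eps_n}\,x_n=e_I+v,
\quad\text{where}\quad
e_I:=\frac1{\sigma(I)}\sum_{n\in I}\sqrt{\eps_n}\,e_n .
\end{equation}
Note that $\|e_I\|=\sigma(I)^{-1/2}$.

Since $\sum\eps_n=\infty$, we can cut $\{1,2,\dots\}$ into consecutive finite intervals $A_1,B_1,A_2,B_2,\dots$ with $\sigma(A_k)\ge16^k$ and $\sigma(B_k)\ge16^k$. Define
\begin{equation*}
x_n=\begin{cases}
e_n+\sqrt{\eps_n}\,\big(\tfrac12f_{k-1}-f_k\big), & n\in A_k,\\[2pt]
e_n+\sqrt{\eps_n}\,f_k, & n\in B_k.
\end{cases}
\end{equation*}
Let $H=\overline{\spn}\{x_n\}_{n\ge1}$, and put $x_n^*(x)=\langle x,e_n\rangle$ for $x\in H$. Clearly $x_n^*(x_m)=\delta_{nm}$, $\|x_n^*\|\le1$ and $\|x_n\|^2\le1+\frac54\eps_n\le(1+\eps_n)^2$. The space $H$ is separable and infinite-dimensional, hence isometric to $\ell^2$. Two properties remain to be checked.

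\subsection{The functionals are total}
For fixed $k$, only finitely many of the numbers $\langle x_n,f_k\rangle$ are nonzero. Thus both sides of the identity
\begin{equation*}
\langle x,f_k\rangle=\sum_n x_n^*(x)\,\langle x_n,f_k\rangle
\end{equation*}
are continuous and linear in $x$. It holds for every $x=x_m$, hence for every $x\in H$. So if $x\in H$ and all $x_n^*(x)$ vanish, then $x$ is orthogonal to all $e_n$ and all $f_k$, and $x=0$.

\subsection{Failure of strongness}
By \eqref{average}, the following sum telescopes:
\begin{equation*}
\sum_{k=1}^m2^kx_{A_k}+2^mx_{B_m}=f_0+\sum_{k=1}^m2^ke_{A_k}+2^me_{B_m}.
\end{equation*}
The left-hand side lies in $H$, and $\|e_{A_k}\|,\|e_{B_k}\|\le4^{-k}$. Letting $m\to\infty$, we get
\begin{equation*}
h:=f_0+\sum_{k=1}^\infty2^ke_{A_k}\in H.
\end{equation*}
Now take $g=\sum_{k\ge0}2^{-k}f_k$. For $n\in A_k$ we have $\langle x_n,g\rangle=0$, and for $n\in B_k$ we have $x_n^*(h)=0$. Therefore $g$ is orthogonal to every vector $x_n^*(h)x_n$, whereas $\langle h,g\rangle=1$. Hence $h\notin\overline{\spn}\{x_n^*(h)x_n\}_{n\ge1}$. \qed

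\section{Proof of Theorem 2}

Replacing $\eps_n$ by $\min(\eps_n,1)$, we may assume that $\eps_n\le1$. Put $R=2C^2$, choose $N$ with $\eps_1+\dots+\eps_N\ge2R+1$, and let
\begin{equation*}
x_n=e_n+\sqrt{\eps_n}\,f_0,\qquad 1\le n\le N.
\end{equation*}
On $H=\spn\{x_1,\dots,x_N\}$ the functionals $x_n^*(x)=\langle x,e_n\rangle$ are biorthogonal to these vectors. So $\dim H=N$, and $\|x_n\|\cdot\|x_n^*\|\le\sqrt{1+\eps_n}\le 1+\eps_n$.

Given an ordering of $\{1,\dots,N\}$, let $I$ be its shortest initial segment with $\sigma(I)\ge R$, and let $J$ be the set of the remaining indices. Then $\sigma(I)\le R+1$, so $\sigma(J)\ge R$. In this ordering $x_I$ is a partial sum of the expansion of $x_I-x_J$, and by \eqref{average}
\begin{equation*}
\|x_I\|=\|e_I+f_0\|\ge1,\qquad
\|x_I-x_J\|=\|e_I-e_J\|\le\sqrt{2/R}=1/C.
\end{equation*}
Hence the basis constant is at least $C$. \qed

\begin{thebibliography}{RWZ24}

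\bibitem[DN76]{DN76}
L.~N. Dovbysh, N.~K. Nikol'skii, \emph{Two ways of avoiding the hereditary completeness}, Zap. Nauchn. Sem. LOMI \textbf{65} (1976), 183--188.

\bibitem[DNS77]{DNS77}
L.~N. Dovbysh, N.~K. Nikol'skii, V.~N. Sudakov, \emph{How good can a nonhereditary family be?}, Zap. Nauchn. Sem. LOMI \textbf{73} (1977), 52--69.

\bibitem[LW90]{LW90}
D.~R. Larson, W.~R. Wogen, \emph{Reflexivity properties of $T\oplus0$}, J. Funct. Anal. \textbf{92} (1990), 448--467.

\bibitem[Mar70]{Mar70}
A.~S. Markus, \emph{The problem of spectral synthesis for operators with point spectrum}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{34} (1970), 662--688.

\bibitem[OP75]{OP75}
R.~I. Ovsepian, A.~Pe\l czy\'nski, \emph{On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$}, Studia Math. \textbf{54} (1975), 149--159.

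\bibitem[Pel76]{Pel76}
A.~Pe\l czy\'nski, \emph{All separable Banach spaces admit for every $\eps>0$ fundamental total and bounded by $1+\eps$ biorthogonal sequences}, Studia Math. \textbf{55} (1976), 295--304.

\bibitem[RWZ24]{RWZ24}
B.~Randrianantoanina, M.~Wojciechowski, P.~Zatitskii, preprint, 2024; quoted here as reported in \cite{Tse24}.

\bibitem[Tse24]{Tse24}
A.~Tselishchev, \emph{Almost Auerbach, Markushevich and Schauder bases in Hilbert and Banach spaces}, arXiv:2406.16467 (2024).

\bibitem[Ver99]{Ver99}
R.~Vershynin, \emph{On $(1+\eps_n)$-bounded M-bases}, Russian Math. (Iz. VUZ) \textbf{43} (1999), no.~4, 22--25.

\end{thebibliography}

\end{document}
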